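\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Tr}{Tr}
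\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Test ideals via alterations: a short proof]{Test ideals via alterations for finitely generated anti-canonical algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiecchio, Enescu, Miller and Schwede showed that if the symbolic Rees algebra of $-K_X-\Delta$ is finitely generated, then one alteration of $X$ computes the test ideals $\tau(X,\Delta,\fa^t)$ for all $t$. We give a short direct proof, by a single Noetherian induction. It uses neither the $\bQ$-Gorenstein case, nor a vanishing theorem, nor the discreteness and rationality of $F$-jumping numbers, which comes out as a corollary. We also show that the alteration can be chosen separable.
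\end{abstract}

\maketitle

\section{Introduction}

The test ideal began as part of tight closure theory \cite{HH90}, and its extension to pairs and triples \cite{HY03,Tak04} now plays the role of the multiplier ideal in characteristic $p>0$. The two ideals are even given by the same formula, once resolutions are replaced by alterations. For $K_X+\Delta$ $\bQ$-Cartier this is due to Blickle, Schwede and Tucker \cite{BST15}, with extensions to triples in \cite{STZ12,ST14b}. Chiecchio, Enescu, Miller and Schwede then weakened the $\bQ$-Cartier hypothesis to finite generation of
\[
\sR(-K_X-\Delta)=\bigoplus_{n\geq 0}\O_X(\lfloor -n(K_X+\Delta)\rfloor).
\]
The purpose of this paper is to give a short, self-contained proof of their result \cite[Theorem A, Theorem 5.6, Corollary 5.7]{CEMS18}.

\begin{theoremA}[Theorem \ref{thm.Main}]
Let $X$ be a normal integral $F$-finite scheme, $\fa$ a nonzero ideal sheaf, and $\Delta\geq 0$ a $\bQ$-divisor for which $S=\sR(-K_X-\Delta)$ is finitely generated. There is a normal alteration $\pi:Y\to X$, factoring through $X'=\Proj S$ and with $\fa\O_Y=\O_Y(-G)$ invertible, such that for every real $t\geq 0$
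\[
\tau(X,\Delta,\fa^t)=\Image\Big(\pi_*\O_Y(\lceil K_Y-\pi^*(K_X+\Delta)-tG\rceil)\xrightarrow{\Tr}\O_X\Big).
\]
\begin{itemize}
\item If $\fa$ is locally principal, $\pi$ can be chosen small, or alternatively finite.\footnote{A finite $\pi$ is not required to factor through $X'$, since that is possible only when $X'=X$.}
\item If $X$ is essentially of finite type over a perfect field, $Y$ can be chosen regular.
\item The ideal $\tau(X,\Delta,\fa^t)$ is the intersection of these images over all alterations on which $\fa$ becomes invertible.
\end{itemize}
\end{theoremA}

The proof in \cite{CEMS18} rewrites $\tau(X,\Delta,\fa^t)$ as the test module of a non-principal ideal and applies a theorem of Schwede and Tucker \cite[Theorem A]{ST14b}. To make $\pi$ independent of $t$, the proof of that theorem has to be repeated for mixed test ideals. That proof has three layers. The first is the main theorem of \cite{BST15}, which uses the transformation rule for finite maps \cite{ST14a}. The second compares test ideals on $X$ with test modules on a blowup, by Serre vanishing. The third is the discreteness and rationality of $F$-jumping numbers, which is established beforehand by reduction to the principal case \cite{KLZ09,BSTZ10,STZ12}. Ajit and Simper have since simplified this last reduction \cite{AS25}.

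We use none of these results, and replace the three layers by one induction. The idea is to consider all the ideals
\[
T(n,s)=\tau\big(X,\ n(K_X+\Delta)-K_X,\ \fa^s\big)
\]
at once, along with the corresponding trace images $J_Y(n,s)$. They form graded modules $T\subseteq J_Y$ over a Noetherian Rees algebra. Choose $Y$ so that the support of $J_Y/T$ on the associated blowup is as small as possible. At a generic point of the support the graded pieces have finite length, and a further finite cover removes that point. So the support is empty, which means that $J_Y=T$ in large degrees. Composing with a power of Frobenius brings this equality down to degree $(1,t)$. Beyond basic scheme theory, the only inputs are duality, the existence of test ideals and, for the statement about regular $Y$, de Jong's theorem.

Since jumping numbers are no longer an input, we recover \cite[Theorem B]{CEMS18} from the formula. Without finite generation they can be irrational \cite{Aji26a}.

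\begin{corollaryB}[Corollary \ref{cor.Jumping}]
In the situation of Theorem A, the $F$-jumping numbers of $\tau(X,\Delta,\fa^t)$ lie in $\frac1N\bZ$ for some integer $N>0$.
\end{corollaryB}

A short additional argument answers a question raised in \cite[Section 5]{CEMS18}.

\begin{theoremC}[Theorem \ref{thm.Separable}]
The alterations in Theorem A can be chosen separable.
\end{theoremC}

This may be compared with \cite{Aji26b}, where $\tau(X)$ is written as a trace image from a finite separable cover with no finite generation hypothesis, but only after an auxiliary boundary has been added to $K_X$.

Several of our steps adapt known arguments. Noetherian induction combined with the equational lemma of \cite{HH92,HL07} is the method of \cite{BST15}, and the containment $T\subseteq J_Y$ goes back to \cite{Smi97}. The squaring trick in Lemma \ref{lem.Spread} comes from Gabber's proof of his stabilization theorem \cite{Gab04}, see also \cite{BB11}. Deducing rationality from discreteness through multiplication by $p$ is from \cite{BMS08}. Test ideals are studied through Rees algebras in \cite{HY03,CEMS18,AS25}, and Frobenius is used to reach large degrees in \cite{ST14b}. The equations in the proof of Theorem C follow Singh \cite{Sin99}. Our contribution is to run the induction on the whole module $J_Y/T$, so that it treats the divisor, the ideal and all exponents together.

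\section{Preliminaries}

This section fixes notation and collects the standard material that we need.

\begin{setting}\label{set.Global}
Schemes are Noetherian, separated and $F$-finite of characteristic $p>0$. They are therefore excellent \cite{Kun76}, so normalizations in finite field extensions are finite. We always write $q=p^e$. Let $X$ be normal and integral with function field $\cK$. As in \cite{CEMS18}, $X$ is assumed to carry a dualizing complex with $F^!\omega_X^\bullet\cong\omega_X^\bullet$. We identify $\omega_X$ with $\O_X(K_X)\subseteq\cK$. An \emph{alteration} is a proper, dominant, generically finite map from a normal integral scheme.

We fix a nonzero ideal sheaf $\fa$ and a $\bQ$-divisor $\Delta\geq0$, and put
\[
D=K_X+\Delta,\qquad S_n=\O_X(\lfloor -nD\rfloor).
\]
We assume that $S=\bigoplus_{n\geq0} S_n$ is finitely generated. Hence we can fix $m>0$ such that $mD$ is integral and $S_{lm}=\fb^l$ for all $l\geq0$, where $\fb=S_m$.
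\end{setting}

\subsection{Trace maps}
We use the following facts from Grothendieck duality, see \cite[Section 2]{BST15}. A map $\rho:Y'\to Y$ between alterations of $X$ has a nonzero trace $\Tr:\rho_*\omega_{Y'}\to\omega_Y$, which is compatible with composition and with restriction to open sets. If $\rho$ is finite, then $\rho_*\omega_{Y'}=\sHom(\rho_*\O_{Y'},\omega_Y)$ and $\Tr$ is evaluation at $1$. We extend $\Tr$ to rational sections. For an $\bR$-Cartier divisor $E$ on $Y$,
\begin{equation}\label{eq.Trace}
\Tr\big(\rho_*\O_{Y'}(\lceil K_{Y'}+\rho^*E\rceil)\big)\subseteq\O_Y(\lceil K_Y+E\rceil).
\end{equation}
Indeed, this can be checked at codimension one points of $Y$, where $\lceil E\rceil$ is Cartier and $\lceil\rho^*E\rceil\leq\rho^*\lceil E\rceil$.

The trace of Frobenius is denoted by $\Phi$. We view it as an additive map on rational sections of $\omega_Y$ satisfying $\Phi(y^p\eta)=y\Phi(\eta)$. It commutes with the other trace maps. On $X$ it gives a surjection $\Phi:\cK\to\cK$.

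\subsection{Test ideals}
Let $X=\Spec R$, let $\Gamma\geq0$ be a $\bQ$-divisor and let $s\geq0$ be real. The (big) test ideal $\tau(X,\Gamma,\fa^s)$ is the smallest nonzero ideal $J$ with $\phi(F^e_*(\fa^{\lceil sq\rceil}J))\subseteq J$ for all $e\geq1$ and all $\phi\in\Hom_R(F^e_*R(\lceil(q-1)\Gamma\rceil),R)$. It exists and commutes with localization \cite[Theorem 3.18, Proposition 3.23]{Sch11}, and so is defined for non-affine $X$ as well. By duality \cite[Section 4]{BS13}, the maps $\phi$ are exactly the maps
\begin{equation}\label{eq.Maps}
z\mapsto\Phi^e(yz),\qquad y\in R\big(\lfloor(1-q)(K_X+\Gamma)\rfloor\big).
\end{equation}

\subsection{Pulling back $K_X+\Delta$}
The map $\mu:X'=\Proj S\to X$ is the blowup of $\fb$, and $X'$ is normal because $\bigoplus_l\O_X(-lmD)$ is. Moreover $\mu$ is small, cf.\ \cite[Lemma 6.2]{KM98}. Indeed, if $E$ were an exceptional prime divisor, then by ampleness $\mu_*(\O_{X'}(E)\otimes\O_{X'}(l))$ would strictly contain $\fb^l$ for $l\gg0$. But the two agree in codimension one and $\fb^l$ is reflexive.

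For an alteration $\pi:Y\to X$, the pullback used in \cite{CEMS18} is
\[
D_Y=\pi^*D=\frac1m\sum_E\ord_E(\fb)\,E,
\]
where $E$ runs over the prime divisors of $Y$. This is the usual pullback if $\pi$ is finite, and wherever $D$ is $\bQ$-Cartier. If $\pi$ factors through $X'$, then $\fb\O_Y=\O_Y(-mD_Y)$ is invertible. Whenever $\fa\O_Y$ is invertible we write it as $\O_Y(-G)$.

Let $V\to X$ be the blowup of $\fa\fb$. An alteration factors through $V$ exactly when both $\fa$ and $\fb$ become invertible on it. By a \emph{cover} we mean the normalization of $V$ in a finite extension of $\cK$, taken inside a fixed algebraic closure $\overline{\cK}$. Any finitely many covers are dominated by a single cover.

\subsection{The equational lemma}
The following is the dual form of \cite[Lemma 2.2]{HL07} used in \cite{BST15}. We include the proof.

\begin{lemma}\label{lem.Equational}
Let $(A,\fm)$ be a local ring of $V$ of dimension $d\geq1$, and let $B$ be its normalization in a finite extension of $\cK$. Let $M\subseteq\omega_B$ be an $A$-submodule of finite colength with $\Phi(M)\subseteq M$. Then the normalization $B'$ of $B$ in some further finite extension satisfies $\Tr(\omega_{B'})\subseteq M$.
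\end{lemma}

\begin{proof}
By local duality, the Matlis dual of $\omega_B$ is $H^d_\fm(B)$. Under this duality $\Phi$ corresponds to the Frobenius action $F$, and $\Tr$ to the natural map $H^d_\fm(B)\to H^d_\fm(B')$. The dual of $\omega_B/M$ is therefore an $F$-stable submodule $H\subseteq H^d_\fm(B)$ of finite length, and we need $H$ to map to zero in $H^d_\fm(B')$. As $H$ is finitely generated, it suffices to kill one class $\xi\in H$.

The classes $F^i\xi$ span a finitely generated module, so $g(\xi)=0$ for some additive polynomial $g(z)=z^{p^r}+\sum_{i<r}c_iz^{p^i}$ over $A$. Take a system of parameters $x_1,\dots,x_d$ with product $x$, so that $H^d_\fm(B)=B_x/\sum_iB_{x/x_i}$. If $u\in B_x$ represents $\xi$, then $g(u)=\sum_i w_i$ with $w_i\in B_{x/x_i}$. Choose $u_i\in\overline{\cK}$ with $g(u_i)=w_i$, and let $B'$ be the normalization of $B$ in the field obtained by adjoining the $u_i$. Since $g$ is monic, $u_i\in B'_{x/x_i}$, and the root $u-\sum_i u_i$ of $g$ lies in $B'$. Hence $u\in\sum_iB'_{x/x_i}$, and $\xi$ maps to zero.
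\end{proof}

\section{Stabilization of trace images via a Rees algebra}

In this section we find a cover whose trace images equal the test ideals in all large degrees.

\begin{setting}\label{set.Affine}
In addition to Setting \ref{set.Global}, assume that $X=\Spec R$ and choose $K_X\geq0$. The $S_n$ then form a decreasing sequence of ideals. Let
\[
P=\bigoplus_{l,k\geq0}\fb^l\fa^k,\qquad\text{with $\fb^l\fa^k$ in degree $(lm,k)$}.
\]
This ring is Noetherian, and $V=\Proj Q$ for its subring $Q=\bigoplus_{l\geq0}\fb^l\fa^l$.
\end{setting}

A \emph{system} $M$ is a collection of $R$-submodules $M(n,s)\subseteq\cK$, indexed by integers $n\geq1$ and real numbers $s\geq0$, such that
\[
\fb M(n,s)\subseteq M(n+m,s)\qquad\text{and}\qquad\fa M(n,s)\subseteq M(n,s+1).
\]
We identify $M$ with the graded $P$-module $\bigoplus M(n,s)$. It is the direct sum of its \emph{strands}
\[
M[s]=\bigoplus_{n\geq1,\ k\in\bZ_{\geq0}}M(n,s+k),\qquad 0\leq s<1.
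\]
We define another system $\Phi M$ by $(\Phi M)(n,s)=\Phi(M(pn,ps))$.

Two systems concern us. For an alteration $Y$ factoring through $V$, write
\[
\omega_Y(n,s)=\O_Y(\lceil K_Y-nD_Y-sG\rceil),
\]
and set
\[
T(n,s)=\tau(X,\,nD-K_X,\,\fa^s),\qquad J_Y(n,s)=\Tr H^0(Y,\omega_Y(n,s)).
\]
Note that $nD-K_X\geq0$. By \eqref{eq.Maps}, $T(n,s)$ is the smallest nonzero ideal $J$ with
\begin{equation}\label{eq.Stable}
\Phi^e\big(S_{n(q-1)}\,\fa^{\lceil sq\rceil}J\big)\subseteq J\qquad\text{for all }e\geq1.
\end{equation}
Theorem A asks for a $Y$ with $J_Y(1,t)=T(1,t)$ for all $t$. The properties in the next two lemmas are standard, but we verify them.

\begin{lemma}\label{lem.T}
The ideals $T(n,s)$ form a system, and $\Phi T=T$. They decrease as $s$ grows and are right continuous: $T(n,s+\varepsilon)=T(n,s)$ for $0<\varepsilon\ll1$.
\end{lemma}

\begin{proof}
They decrease by minimality. For any $0\neq c\in T(n,s)$ and any $e_0\geq1$ we have
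\begin{equation}\label{eq.Sum}
T(n,s)=\sum_{e\geq e_0}\Phi^e\big(c\,S_{nq}\,\fa^{\lceil sq\rceil}\big).
\end{equation}
Indeed, the sum is nonzero, and it lies in $T(n,s)$ because $S_{nq}\subseteq S_{n(q-1)}$. It also satisfies \eqref{eq.Stable}, because for $q'=p^{e'}$
\[
\Phi^{e'}\Big(S_{n(q'-1)}\,\fa^{\lceil sq'\rceil}\,\Phi^e\big(c\,S_{nq}\,\fa^{\lceil sq\rceil}\big)\Big)\subseteq\Phi^{e+e'}\big(c\,S_{nqq'}\,\fa^{\lceil sqq'\rceil}\big).
\]
When comparing two of the ideals $T(n,s)$, we may use the same $c$ for both. Moving $\fb$ or $\fa$ inside $\Phi^e$ in \eqref{eq.Sum} then shows that $T$ is a system. Applying $\Phi$ to the sum for $T(pn,ps)$ with $e_0=1$ gives the sum for $T(n,s)$ with $e_0=2$, so $\Phi T=T$.

Finally, take $c=ac'$ with $0\neq a\in\fa$ and $0\neq c'\in T(n,s+1)$. Finitely many terms of \eqref{eq.Sum} suffice, say those with $e\leq r$. For these $a\,\fa^{\lceil sq\rceil}\subseteq\fa^{\lceil(s+p^{-r})q\rceil}$, and so $T(n,s)\subseteq T(n,s+p^{-r})$.
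\end{proof}

\begin{lemma}\label{lem.J}
Let $Y$ be an alteration factoring through $V$.
\begin{enumerate}
\item[(a)] $J_Y$ is a system containing $T$, and $J_{Y'}\subseteq J_Y$ if $Y'$ dominates $Y$.
\item[(b)] $\Phi^eJ_Y=J_{Y^{1/q}}$, where $Y^{1/q}$ is the normalization of $Y$ in $K(Y)^{1/q}$.
\item[(c)] There is an integer $N>0$ such that $\omega_Y(n,s)$, and hence $J_Y(n,s)$, depends only on $n$ and $\lfloor Ns\rfloor$.
\item[(d)] Each strand of $J_Y$ is a finitely generated $P$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\fb^l\fa^k\omega_Y(n,s)=\omega_Y(n+lm,s+k)$, so $J_Y$ is a system. The containment $J_{Y'}\subseteq J_Y$ follows from \eqref{eq.Trace}. The map $Y^{1/q}\to Y$ is the $e$-th Frobenius, which multiplies divisors by $q$ and has trace $\Phi^e$. This gives (b), and in particular $\Phi^eJ_Y\subseteq J_Y$.

Applying \eqref{eq.Trace} over the regular locus of $X$ gives $J_Y(n,s)\subseteq R(\lceil K_X-nD\rceil)\subseteq R$. This ideal is nonzero because $\Tr$ is generically nonzero. If $0\neq y\in S_i$, then $y^m\in\fb^i$, so $\Div_Y(y)\geq iD_Y$. Therefore
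\[
\Phi^e\big(S_{n(q-1)}\,\fa^{\lceil sq\rceil}J_Y(n,s)\big)\subseteq\Phi^e\big(J_Y(qn,qs)\big)\subseteq J_Y(n,s).
\]
Thus $T\subseteq J_Y$ by minimality, which completes (a).

For (c), take $N$ to be $m$ times the product of the nonzero coefficients of $G$.

For (d), the sheaf $\bigoplus_{l,k\geq0}\omega_Y(n+lm,s+k)$ is a quotient of $\omega_Y(n,s)\otimes_RP$. It thus defines a coherent sheaf on $Y\times_X\Spec P$, which is proper over $\Spec P$. So its global sections form a finitely generated $P$-module. Now sum over $1\leq n\leq m$ and apply $\Tr$.
\end{proof}

Next we localize. For $v\in V$, let $U_v$ be the set of homogeneous elements of $Q$ that do not vanish at $v$. For a system $M$ put $M_v=U_v^{-1}M$. Its graded pieces $M_v(n,s)$, now indexed by all of $\bZ\times\bR$, are $\O_{V,v}$-submodules of $\cK$. Choose $a\in\fa$ and $b\in\fb$ generating $\fa\O_{V,v}$ and $\fb\O_{V,v}$. Then $ab\in U_v$, so
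\begin{equation}\label{eq.Periodic}
M_v(n+m,s)=b\,M_v(n,s),\qquad M_v(n,s+1)=a\,M_v(n,s).
\end{equation}
Let $Y$ be a cover and write $Y\times_V\Spec\O_{V,v}=\Spec B$. A section of $\omega_Y(n,s)$ over $\Spec B$ becomes a global section of a twist after multiplication by an element of $U_v$ \cite[Lemma II.5.14]{Har77}. Hence
\begin{equation}\label{eq.Stalk}
J_{Y,v}(n,s)=\Tr H^0(\Spec B,\omega_Y(n,s)).
\end{equation}
In particular $J_{Y,v}(n,s)$ and its submodule $T_v(n,s)$ are finitely generated over $\O_{V,v}$. By Lemma \ref{lem.T}, applied to finitely many generators, $T_v(n,s)$ is decreasing and right continuous in $s$. Since denominators can be taken to be $p$-th powers, we also have
\begin{equation}\label{eq.PhiLocal}
\Phi(T_v(pn,ps))=T_v(n,s).
\end{equation}

Let $I_Y\subseteq Q$ be the annihilator of $J_Y/T$. It is a homogeneous ideal, and we let $Z_Y\subseteq V$ be its zero set. Because $J_Y/T$ has infinitely many strands, it is not clear that $Z_Y$ is its support. The next lemma shows that it is.

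\begin{lemma}\label{lem.Spread}
If $Y$ is a cover and $J_{Y,v}=T_v$, then $v\notin Z_Y$.
\end{lemma}

\begin{proof}
Write $J=J_Y$, so that $T\subseteq\Phi J\subseteq J$. Consider the modules $J[0]/T[0]$ and $J[s]/(\Phi J)[s]$ for $0\leq s<1$. They are finitely generated and vanish at $v$. Up to a shift of degrees there are only finitely many of them, since $J[s]/(\Phi J)[s]$ depends only on $\lfloor pNs\rfloor$. So one element $x\in U_v$ kills them all:
\[
xJ[0]\subseteq T\qquad\text{and}\qquad xJ\subseteq\Phi J.
\]
We show that $x^2\in I_Y$. Let $y\in J(n,s)$. Suppose first that $p^es\in\bZ$, and argue by induction on $e$. If $e=0$, then already $xy\in T$. If $e>0$, write $xy=\Phi(z)$ with $z\in J(n',s')$ and $s'\equiv ps \pmod{\bZ}$. By induction $x^2z\in T$. Hence $x^pz\in T$, and
\[
x^2y=\Phi(x^pz)\in\Phi T=T.
\]
For arbitrary $s$, choose $\tilde s\geq s$ in $\bZ[1/p]$ with $J(n,\tilde s)=J(n,s)$. The assertion for $\tilde s$ implies the one for $s$, because $T$ is decreasing in $s$.
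\end{proof}

We can now carry out the induction.

\begin{proposition}\label{prop.LargeDegrees}
There are a cover $Y$ and an integer $n_0$ such that $J_Y(n,s)=T(n,s)$ whenever $n\geq n_0$ and $s\geq n_0$.
\end{proposition}

\begin{proof}
It suffices to find a cover with $Z_Y=\emptyset$. Indeed, $I_Y$ then contains $\fb^l\fa^l$ for some $l$. By Lemma \ref{lem.J}(c) and (d), $J_Y$ is generated over $P$ in a bounded set of degrees. So for $n$ and $s$ large,
\[
J_Y(n,s)=\fb^l\fa^lJ_Y(n-lm,s-l)\subseteq T(n,s).
\]

As $V$ is Noetherian, we can choose a cover $Y$ with $Z_Y$ minimal. Then $Z_{Y'}=Z_Y$ for every cover $Y'$ dominating $Y$. Suppose that $Z_Y$ is nonempty. Let $v$ be the generic point of one of its components, and put $(A,\fm)=\O_{V,v}$. If $A=\cK$, then all graded pieces of $T_v$ and $J_{Y,v}$ equal $\cK$, contrary to Lemma \ref{lem.Spread}. So $\dim A\geq1$. The ideal $I_Y$ defines an $\fm$-primary ideal $\fq\subseteq A$, and
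\begin{equation}\label{eq.Sandwich}
\fq J_{Y,v}\subseteq T_v\subseteq J_{Y,v}.
\end{equation}

\begin{claim}\label{clm.Jumps}
There is an integer $h>0$ such that $T_v(n,s)$ depends only on $n$ and $\lfloor hs\rfloor$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\Sigma$ be the set of $s\in\bR$ such that, for some $n$, the function $T_v(n,-)$ is not constant near $s$. By \eqref{eq.Periodic}, only $1\leq n\leq m$ matter and $\Sigma+\bZ=\Sigma$. On each interval $[j/N,(j+1)/N)$ the module $J_{Y,v}(n,s)$ is constant. So by \eqref{eq.Sandwich}, the $T_v(n,s)$ for $s$ in this interval give a chain in a fixed module of finite length. Hence $\Sigma/\bZ$ is finite. By \eqref{eq.PhiLocal} we have $p\Sigma\subseteq\Sigma$. So each $s\in\Sigma$ satisfies $p^is-p^{i'}s\in\bZ$ for some $i\neq i'$, and is rational. Thus $\Sigma\subseteq\frac1h\bZ$ for some $h$, and right continuity gives the claim.
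\end{proof}

Enlarge $Y$ so that $K(Y)$ contains elements $\alpha,\beta$ with $\alpha^h=a$ and $\beta^m=b$. This preserves \eqref{eq.Sandwich}. On $\Spec B$ we now have $D_Y=\Div(\beta)$ and $G=h\Div(\alpha)$, so \eqref{eq.Stalk} reads
\[
J_{Y,v}(n,j/h)=\Tr(\beta^n\alpha^j\omega_B)\qquad\text{for }n,j\in\bZ.
\]
Consider the $A$-module
\[
M=\big\{\eta\in\omega_B\ :\ \Tr(\beta^n\alpha^j\eta)\in T_v(n,j/h)\text{ for all }n,j\in\bZ\big\}.
\]
It contains $\fq\omega_B$ by \eqref{eq.Sandwich}, so it has finite colength. It is stable under $\Phi$, since for $\eta\in M$
\[
\Tr\big(\beta^n\alpha^j\Phi(\eta)\big)=\Phi\big(\Tr(\beta^{pn}\alpha^{pj}\eta)\big)\in\Phi\big(T_v(pn,pj/h)\big)=T_v(n,j/h).
\]
Lemma \ref{lem.Equational} gives $B'$ with $\Tr(\omega_{B'})\subseteq M$. Let $Y'$ be the cover with the same function field as $B'$. For any $(n,s)$, put $j=\lfloor hs\rfloor$. By Claim \ref{clm.Jumps},
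\[
J_{Y',v}(n,s)\subseteq J_{Y',v}(n,j/h)\subseteq\Tr(\beta^n\alpha^jM)\subseteq T_v(n,j/h)=T_v(n,s).
\]
Lemma \ref{lem.Spread} now gives $v\notin Z_{Y'}=Z_Y$, a contradiction.
\end{proof}

\section{Alterations}

In this section we return to Setting \ref{set.Global} and prove the results of the introduction. For an alteration $\pi:Y\to X$ with $\fa\O_Y=\O_Y(-G)$ invertible, put
\[
\cJ_Y(t)=\Tr\big(\pi_*\O_Y(\lceil K_Y-D_Y-tG\rceil)\big)\subseteq\O_X.
\]
This does not depend on the choice of $K_X$. If $Y$ factors through $V$, then its sections over an affine open set are the ideal $J_Y(1,t)$ of the previous section.

\begin{theorem}\label{thm.Main}
There is a cover $Y$ such that
\begin{equation}\label{eq.Main}
\tau(X,\Delta,\fa^t)=\cJ_Y(t)\qquad\text{for all real }t\geq0,
\end{equation}
and \eqref{eq.Main} then holds for every alteration dominating $Y$. Moreover:
\begin{enumerate}
\item[(a)] If $\fa$ is locally principal, then $Y\to X$ is small (finite away from a subset of codimension at least two in $Y$), and \eqref{eq.Main} also holds for a finite alteration.
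\item[(b)] If $X$ is essentially of finite type over a perfect field, then \eqref{eq.Main} holds for a regular alteration factoring through $X'$.
\item[(c)] We have $\tau(X,\Delta,\fa^t)=\bigcap_W\cJ_W(t)$, where $W$ runs over all alterations with $\fa\O_W$ invertible. One may restrict to those factoring through $X'$, to finite ones in case (a), or to regular ones in case (b).
\end{enumerate}
\end{theorem}

\begin{proof}
If an alteration $Y'$ dominates a cover $Y$, then
\[
\tau(X,\Delta,\fa^t)\subseteq\cJ_{Y'}(t)\subseteq\cJ_Y(t)
\]
by Lemma \ref{lem.J}(a). So equality, over any open set and for any $t$, persists when $Y$ is enlarged. Since $X$ is a finite union of affine open sets, we may work in Setting \ref{set.Affine}.

Let $Y$ and $n_0$ be as in Proposition \ref{prop.LargeDegrees}, let $0<\varepsilon\leq1$, and choose $q\geq n_0/\varepsilon$. For every $t\geq\varepsilon$,
\[
J_{Y^{1/q}}(1,t)=\Phi^e\big(J_Y(q,qt)\big)=\Phi^e\big(T(q,qt)\big)=T(1,t).
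\]
To handle small $t$, take $\varepsilon$ with $T(1,\varepsilon)=T(1,0)$. What we just proved, applied with $\fa$ replaced by $R$, gives an alteration $Y_0$, finite over $X'$, whose trace image is $\tau(X,\Delta)=T(1,0)$. Let $Y_1$ be a cover dominating both $Y^{1/q}$ and $Y_0$. For $t\leq\varepsilon$, \eqref{eq.Trace} gives
\[
J_{Y_1}(1,t)\subseteq J_{Y_1}(1,0)\subseteq T(1,0)=T(1,t).
\]
Hence $Y_1$ satisfies \eqref{eq.Main}.

For the remaining statements, let $X$ be arbitrary and let $Y$ be a cover satisfying \eqref{eq.Main}.

(a) Here $V=X'$, so $Y$ is finite over $X'$. Let $\overline Y$ be the normalization of $X$ in $K(Y)$. Then $Y$ and $\overline Y$ agree over the open subset of $X$ where $\mu$ is an isomorphism. As $\mu$ is small, the complement of this locus has codimension at least two in both $Y$ and $\overline Y$. So $Y\to X$ is small, and the reflexive sheaves defining $\cJ_Y(t)$ and $\cJ_{\overline Y}(t)$ have the same pushforward to $X$.

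(b) By \cite[Theorem 4.1]{dJ96}, a variety over a perfect field has a separable regular alteration. The scheme $Y$ is a localization of such a variety (see \cite{Nay09}), so it has one too. This alteration dominates $Y$, and so satisfies \eqref{eq.Main}.

(c) Given $W$, let $W'\to W$ be the normalized blowup of $\fb\O_W$. Then $W'$ factors through $V$, and the divisor $\lceil K_{W'}-D_{W'}-tG\rceil$ pushes forward to the corresponding divisor on $W$. Thus $\tau(X,\Delta,\fa^t)\subseteq\cJ_{W'}(t)\subseteq\cJ_W(t)$. Each of the listed classes contains an alteration for which equality holds.
\end{proof}

\begin{corollary}\label{cor.Jumping}
The $F$-jumping numbers of $\tau(X,\Delta,\fa^t)$ lie in $\frac1N\bZ$ for some integer $N>0$. In particular they are rational and have no limit points.
\end{corollary}

\begin{proof}
As in Lemma \ref{lem.J}(c), the right side of \eqref{eq.Main} depends only on $\lfloor Nt\rfloor$.
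\end{proof}

As in \cite{CEMS18}, a theorem announced by A.~K.~Singh also follows.

\begin{corollary}[Singh]
If $X$ is a splinter and $\sR(-K_X)$ is finitely generated, then $X$ is strongly $F$-regular.
\end{corollary}

\begin{proof}
Take $\Delta=0$, $\fa=\O_X$, and $\pi:Y\to X$ finite as in Theorem \ref{thm.Main}(a). Then $\tau(X)$ is the image of evaluation at $1$ on $\sHom(\pi_*\O_Y,\O_X)$. For a splinter this image is $\O_X$.
\end{proof}

\subsection{Separable alterations}
The cover built above involves Frobenius. To remove the inseparability, we replace a basis of its function field by nearby separable elements.

\begin{theorem}\label{thm.Separable}
The cover in Theorem \ref{thm.Main}, and the finite and regular alterations in parts (a) and (b), can be chosen separable over $X$.
\end{theorem}

\begin{proof}
The constructions in (a) and (b) preserve separability, and a compositum of separable extensions is separable. So it suffices to show, in Setting \ref{set.Affine}, that for every cover $Y$ there is a separable cover $Y'$ with $J_{Y'}(1,t)\subseteq J_Y(1,t)$ for all $t\geq0$.

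Let $W$ be the normalization of $V$, and let $\cF_Y(t)\subseteq K(Y)$ be the pushforward of $\O_Y(\lfloor D_Y+tG\rfloor)$ to $W$. By duality for the finite map $Y\to W$,
\[
J_Y(1,t)=\big\{\eta(1)\ :\ \eta\in\Hom_W(\cF_Y(t),\omega_W)\big\}.
\]
It is therefore enough to find a $\cK$-linear map $\lambda:K(Y)\to K(Y')$ with $\lambda(1)=1$ and $\lambda(\cF_Y(t))\subseteq\cF_{Y'}(t)$ for all $t$. Twisting by $\O_W(G)$, we need only consider $0\leq t\leq1$.

Choose a $\cK$-basis $u_0=1,u_1,\dots,u_r$ of $K(Y)$ consisting of elements integral over $R$. Clearing denominators on finitely many charts gives $0\neq\delta\in R$ with $\delta\cF_Y(1)\subseteq\bigoplus_i\O_Wu_i$. Choose $q>1$ so that every $u_i^q$ is separable over $\cK$. For $i\geq1$ let $w_i\in\overline{\cK}$ satisfy
\[
w_i^q+\delta^qw_i=u_i^q.
\]
This equation is monic and separable in $w_i$. So $w_i$ is integral over $R$ and separable over $\cK$, and $(u_i-w_i)/\delta=w_i^{1/q}$ is integral over $R$ as well. Let $Y'$ be the cover with function field $\cK(w_1,\dots,w_r)$, and define $\lambda(1)=1$ and $\lambda(u_i)=w_i$.

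If $y=\sum_i y_iu_i$ is a local section of $\cF_Y(t)\subseteq\cF_Y(1)$, then
\[
y-\lambda(y)=\sum_{i\geq1}(\delta y_i)\,w_i^{1/q}
\]
is integral over $\O_W$. On a cover dominating $Y$ and $Y'$, the poles of $y$ are bounded by the pullback of the effective divisor $D_W+tG$. Hence so are the poles of $\lambda(y)$, which says that $\lambda(y)\in\cF_{Y'}(t)$.
\end{proof}

\end{document}
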